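\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Evenness of equivariant complex cobordism]{Evenness of equivariant complex cobordism for compact Lie groups with abelian Sylow subgroups}
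\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homotopical complex cobordism ring $MU^G_*$ of a compact Lie group $G$ is $p$-locally free over $MU_*$ on generators of even degree whenever the Sylow $p$-subgroup of $G$ is abelian. This covers a connected group at all primes not dividing the order of its Weyl group, and it proves the evenness conjecture for every compact Lie group away from finitely many primes. Some primes must be excluded even for connected groups, since the cobordism of any finite group is a summand in that of a unitary group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group. Rational $G$-spectra can be studied one block of subgroups at a time. Each block is dominated by a single subgroup, one reduces to the case that this subgroup is $G$ itself, and the remaining subgroups are controlled by Euler classes. Greenlees \cite{gq1} uses this method to construct algebraic models for 1-dimensional blocks, as part of a programme whose aim is to make equivariant cohomology theories calculable.

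Here we carry the method from $\mathbb{Q}$ to $\Z_{(p)}$ and apply it to tom Dieck's homotopical complex cobordism spectrum $MU_G$ \cite{tD70}. We do not construct a model for all $p$-local $G$-spectra. What we determine, for arbitrary $G$ and almost all $p$, is the module structure of $MU^G_*=\pi^G_*(MU_G)$.

The {\em evenness conjecture} \cite{Com,GM} predicts that $MU^G_*$ is a free $MU_*$-module on generators of even degree. For abelian $G$ this is a theorem of L\"offler and Comeza\~na \cite{Lof,Com}. It is not true in general: S.~Kriz \cite{Kriz} showed that if $p$ is odd and $G$ is a Sylow $p$-subgroup of $GL_4(\F_p)$, then $MU^G_*$ is not both flat and even. The problem is therefore to find the groups and primes for which it holds.

Let $T$ be a maximal torus of $G$. A {\em Sylow $p$-subgroup} of $G$ is the inverse image in $N_G(T)$ of a Sylow $p$-subgroup of the finite group $N_G(T)/T$.

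\begin{thm}\label{thm:main}
Suppose that the compact Lie group $G$ has an abelian Sylow $p$-subgroup.
\begin{enumerate}
\item $(MU^G_*)_{(p)}$ is a free $(MU_*)_{(p)}$-module on generators of even degree. So is $MU^G_*(Z_+)_{(p)}$ when $Z$ is a finite product of Grassmannians of complex representations, or the classifying space $B_GU(n)$.
\item The geometric fixed point maps give an injection
$$(MU^G_*)_{(p)}\lra \prod_{H\subseteq G}\pi_*(\Phi^HMU_G)_{(p)}.$$
\end{enumerate}
\end{thm}

Evenness and flatness can be checked one prime at a time, so we obtain the following.

\begin{cor}\label{cor:main}
Let $G$ be any compact Lie group and put $w=|N_G(T)/T|$. Then $MU^G_*[1/w]$ is concentrated in even degrees and flat over $MU_*$. If all Sylow subgroups of $G$ are abelian, the same is true of $MU^G_*$ itself.
\end{cor}

The following examples show the range of the theorem.

\begin{example}\label{eg:intro}
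\begin{enumerate}
\item For connected $G$ the hypothesis says that $p$ does not divide the order of the Weyl group. It holds for $U(n)$ and $SU(n)$ when $p>n$, and for $E_8$ when $p\geq 11$.
\item For $O(2)$, $Pin(2)$, $SO(3)$ and $U(2)$ it holds at all odd primes.
\item For the symmetric group $\Sigma_n$ it holds when $n<p^2$.
\item For the simple groups $A_5$, $PSL_2(8)$ and $J_1$ it holds at all primes.
\end{enumerate}
\end{example}

One might hope that the exceptional primes are harmless when $G$ is connected. This is not so.

\begin{thm}\label{thm:unitary}
For every finite group $\Gamma$, the $MU_*$-module $MU^\Gamma_*$ is a direct summand of $MU^{U(n)}_*$ for all sufficiently large $n$. In view of \cite{Kriz}, the evenness conjecture is false for these unitary groups when $\Gamma$ is Kriz's group.
\end{thm}

The reason behind Theorem \ref{thm:main} is that, on the block dominated by $G$, Grassmannians have Schubert cells, much as they do when $G$ is abelian. The obstruction to this is a projective representation, and we show that it vanishes using Kessar and Malle's theorem on characters of height zero \cite{KM}. The proof therefore depends on the classification of finite simple groups.

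\subsection{Related work}
We use the abelian case \cite{Lof,Com} as an input. Schubert cells for abelian groups are the basis of the calculations of Cole, Greenlees and Kriz \cite{CGK}. Among non-abelian groups, the ring $MU^{\Sigma_3}_*$ was calculated by Hu, Kriz and Lu \cite{HKL}. I know of no earlier proof of evenness for a non-abelian connected group.

There is a parallel conjecture for the geometric bordism groups of unitary $G$-manifolds. Uribe \cite{Uribe} surveys it, including the known case of metacyclic groups, and it too is false in general \cite{ASSU}. The role of projective representations in the fixed point data was brought out by \'Angel, G\'omez and Uribe \cite{AGU}.

Localization of $G$-spectra at primes of the Burnside ring is classical \cite{tD79,LMS}, and the construction in Lemma \ref{lem:dominated} goes back to tom Dieck and Bauer--May \cite{BM}. For the rational theory of blocks see \cite{BBG,gq1,spectral}.

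\subsection{Contents}
Part 1 contains the group theory. Section \ref{sec:dominated} describes the subgroups dominated by $G$ at a prime, and Section \ref{sec:subspaces} shows that they leave only finitely many subspaces of an irreducible representation invariant.

Part 2 contains the topology. Section \ref{sec:strategy} sets up an induction which isolates the dominant block. On that block we find cells for Grassmannians in Section \ref{sec:cells} and pass to the abelianization of $G$ in Section \ref{sec:euler}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:unitary} in Section \ref{sec:unitary}. Section \ref{sec:general} lists what is left open.

Subgroups are closed, and representations are complex and finite dimensional. We write $G_e$ for the identity component and $W_G(H)=N_G(H)/H$. A subgroup $H$ is {\em cotoral} in $K$ if it is normal and $K/H$ is a torus.

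\part{Algebra}

\section{Subgroups dominated by $G$}\label{sec:dominated}

A group is {\em $p$-toral} if it is an extension of a finite $p$-group by a torus. We use two standard facts \cite{JMO,tD79}. First, every $p$-toral subgroup of $G$ is conjugate into a Sylow $p$-subgroup, so having an abelian Sylow $p$-subgroup is inherited by subgroups. Second, if $M$ is a compact smooth $G$-manifold and $H$ is normal in $K\subseteq G$ with $K/H$ $p$-toral, then
\begin{equation}\label{eq:congruence}
\chi(M^H)\equiv\chi(M^K)\pmod p .
\end{equation}

Write $O^p(H)$ for the smallest open normal subgroup of $H$ whose quotient is a $p$-group. The group $\pi_0O^p(H)$ has no non-trivial quotient which is a $p$-group. Until the end of Section \ref{sec:proof} we put
$$N=O^p(G).$$

\begin{defn}
A subgroup $H$ is {\em dominated by $G$} (at $p$) if $\chi((G/K)^H)\equiv 0 \pmod p$ for every proper subgroup $K$ of $G$. We write $\cV$ for the set of such subgroups. It is closed under conjugation.
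\end{defn}

\begin{lemma}\label{lem:dominated}
If $H\in\cV$ then $O^p(H)$ is cotoral in $N$.
\end{lemma}

\begin{proof}
Put $H_0=O^p(H)$, and choose $J\subseteq N_G(H_0)$ so that $J/H_0$ is a maximal torus of $W_G(H_0)$.

We first check that $W_G(J)$ is finite. Its Lie algebra is $(\mathfrak g/\mathfrak j)^J$. This is a quotient of $\mathfrak g^J$, the Lie algebra of the centralizer $C$ of $J$. The image of $C_e$ in $W_G(H_0)$ is connected and centralizes the maximal torus $J/H_0$, so it lies in that torus. Hence $C_e\subseteq J$ and $(\mathfrak g/\mathfrak j)^J=0$.

Now choose $K$ so that $K/J$ is a Sylow $p$-subgroup of $W_G(J)$. Since $\pi_0J$ is a quotient of $\pi_0H_0$, it has no non-trivial $p$-group quotient, and so $J=O^p(K)$. Therefore $N_G(K)\subseteq N_G(J)$, and $W_G(K)$ is finite of order prime to $p$. Applying \eqref{eq:congruence} three times,
$$\chi((G/K)^H)\equiv\chi((G/K)^{H_0})\equiv\chi((G/K)^J)\equiv\chi((G/K)^K)=|W_G(K)|\not\equiv0 .$$
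Since $H\in\cV$, this forces $K=G$. Thus $J=N$.
\end{proof}

From here until the end of Section \ref{sec:proof} we assume that $G$ has an abelian Sylow $p$-subgroup $P$.

\begin{lemma}\label{lem:central}
The group $G/N$ is abelian. The identity component $C$ of the centre of $N$ is central in $G$, and $N=O^p(H)\cdot C$ for every $H\in\cV$.
\end{lemma}

\begin{proof}
The map $N_G(T)/T\lra\pi_0G$ is onto, so $P$ maps onto the $p$-group $G/N$. Hence $G=NP$ and $G/N$ is abelian.

The torus $C$ is central in $G_e$, so $C\subseteq T\subseteq P$. It is therefore centralized by both $N$ and $P$, and hence by $G$.

Finally, $N/O^p(H)$ is a torus by Lemma \ref{lem:dominated}. The group $N$ acts trivially on the Lie algebra of this torus, so $\mathfrak n^N$ maps onto it. Since $\mathfrak n^N$ is the Lie algebra of $C$, the map $C\lra N/O^p(H)$ is onto.
\end{proof}

\begin{example}\label{eg:graph}
A dominated subgroup need not contain the commutator subgroup. Take $p=3$ and $G=S^1\times(C_7\rtimes C_3)$, so that $N=S^1\times C_7$. The graph of a faithful character $C_7\lra S^1$ is cotoral in $N$, so it lies in $\cV$ by \eqref{eq:congruence}. It does not contain $[G,G]=C_7$. Subgroups of this kind are dealt with in Proposition \ref{prop:euler}.
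\end{example}

\section{Invariant subspaces}\label{sec:subspaces}

We need the following results about $p$-blocks of a finite group $F$. Here $n_p$ denotes the $p$-part of an integer $n$.
\begin{enumerate}
\item[(a)] If an irreducible character $\psi$ lies in a block with defect group $Q$, then $|F:Q|_p$ divides $\psi(1)$ \cite[Chapter 3]{Nav}.
\item[(b)] If moreover $Q$ is abelian, then $\psi(1)_p=|F:Q|_p$ \cite[Theorem 1.1]{KM}.
\item[(c)] Suppose $F'$ is normal in $F$ with $F/F'$ a $p$-group, and $b$ is an $F$-invariant block of $F'$. Then exactly one block of $F$ covers $b$. If $Q$ is a defect group of that block, then $F=QF'$ and $Q\cap F'$ is a defect group of $b$ \cite[9.6, 9.17]{Nav}.
\end{enumerate}

\begin{lemma}\label{lem:finite}
Let $F$ be a finite group with abelian Sylow $p$-subgroups, and let $F'$ be a normal subgroup with $F/F'$ a $p$-group. Then each irreducible representation of $F$ is multiplicity free on restriction to $F'$.
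\end{lemma}

\begin{proof}
Let $\psi$ be an irreducible character of $F$, and let $\theta$ be an irreducible constituent of $\psi|_{F'}$ of multiplicity $m$. By the Clifford correspondence we may replace $F$ by the stabilizer of $\theta$. Then $\psi(1)=m\theta(1)$. Also $m$ divides $|F:F'|$ \cite[11.29]{Isaacs}, so it is a power of $p$.

The block of $\theta$ is $F$-invariant and is covered by the block of $\psi$. Let $Q$ be a defect group of the latter; it is abelian. Using (b), (c) and (a) in turn,
$$m\,\theta(1)_p=\psi(1)_p=|F:Q|_p=|F':Q\cap F'|_p\leq\theta(1)_p .$$
Hence $m=1$.
\end{proof}

\begin{prop}\label{prop:multfree}
Each irreducible representation $W$ of $G$ is multiplicity free on restriction to $N$.
\end{prop}

\begin{proof}
We must show that $\End_N(W)$ is commutative, and we do so by reducing to a finite group.

Choose a system of positive roots for $G_e$, and let $B\subseteq N_G(T)$ be its stabilizer. Then $B\cap G_e=T$ and $BG_e=G$. The space $W^+$ of vectors killed by the positive root vectors is a representation of $B$. By highest weight theory, restriction is a $B$-equivariant isomorphism of algebras $\End_{G_e}(W)\cong\End_T(W^+)$. Taking invariants gives
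$$\End_B(W^+)\cong\End_G(W)=\C,\qquad \End_{B\cap N}(W^+)\cong\End_N(W).$$

The class of the extension $B$ in $H^2(B/T;T)$ is killed by $|B/T|$, so it comes from a group of torsion points of $T$. Thus there is a finite subgroup $F_0$ with $F_0T=B$. The finite groups $F_k=F_0\cdot T[k!]$ form an increasing sequence with dense union in $B$. Since $N$ is open, the groups $F_k\cap N$ have dense union in $B\cap N$. For large $k$ we therefore have
$$\End_{F_k}(W^+)=\C,\qquad \End_{F_k\cap N}(W^+)\cong\End_N(W).$$
Now $F_k$ has abelian Sylow $p$-subgroups and $F_k/(F_k\cap N)$ is a $p$-group. By Lemma \ref{lem:finite} the second algebra is commutative.
\end{proof}

\begin{cor}\label{cor:subspaces}
An irreducible representation $W$ of $G$ has only finitely many $N$-invariant subspaces. If $H\in\cV$, then every $H$-invariant subspace of $W$ is $N$-invariant.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{prop:multfree}. The second follows from Lemma \ref{lem:central}, since the centre of $G$ acts on $W$ by scalars.
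\end{proof}

\part{Topology}

\section{Blocks and the general strategy}\label{sec:strategy}

In Sections \ref{sec:strategy}--\ref{sec:proof} all spectra are localized at $p$, and we put $R=(MU_*)_{(p)}$. For a based $G$-space or $G$-spectrum $X$ we write $MU^G_*(X)=\pi_*^G(MU_G\sm X)$. This is an $R$-module by inflation. The restrictions, transfers, Wirthm\"uller isomorphisms and Thom isomorphisms used below are $R$-linear.

We call a graded $R$-module {\em good} if it is projective and zero in odd degrees. Good modules are closed under even shifts, sums, summands and extensions. A union of submodules $0=M_0\subseteq M_1\subseteq\cdots$ with good successive quotients is also good. Since $R$ is local as a graded ring, good modules are free, by the graded form of Kaplansky's theorem \cite{Kap}.

\subsection{Idempotents}
We recall the following facts about the Burnside ring $A(G)=\pi_0^G(S^0)$ from \cite[Chapter 5]{tD79} and \cite[Chapter V]{LMS}. The marks $\varphi_H:A(G)\lra\Z$, given by the degrees on geometric fixed points, are jointly injective. Each element has only finitely many different marks. The composite $\tr_K^G\res^G_K$ is multiplication by an element $[G/K]$ with marks $\chi((G/K)^H)$. There are only countably many conjugacy classes of subgroups.

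\begin{lemma}\label{lem:idempotent}
For $a\in A(G)$ there is an idempotent $e(a)\in a\cdot A(G)_{(p)}$ whose mark at $H$ is $1$ if $p\nmid\varphi_H(a)$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $f(t)$ be the product of the factors $t-n$ over those marks $n$ of $a$ which are divisible by $p$. Let $g(t)$ be the corresponding product over the other marks. The monic polynomials $tf$ and $g$ are coprime modulo $p$, so $u\,tf+vg=1$ for some $u,v\in\Z_{(p)}[t]$. The element $u(a)af(a)$ has the required marks, and is therefore idempotent.
\end{proof}

\begin{defn}
A {\em telescope} for $G$ is a $G$-spectrum
$$D=\hocolim\,(S^0\stackrel{\delta_1}\lra S^0\stackrel{\delta_2}\lra\cdots),$$
where $1=\delta_0,\delta_1,\delta_2,\ldots$ are idempotents of $A(G)_{(p)}$ with $\delta_n\delta_{n+1}=\delta_{n+1}$.
\end{defn}

Telescopes are preserved by smash products, by restriction to subgroups, and by the geometric fixed point functor of a normal subgroup. For any $G$-spectrum $Y$ there is an exact sequence
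\begin{equation}\label{eq:telescope}
0\lra\bigoplus_{n\geq1}(\delta_{n-1}-\delta_n)\pi^G_*(Y)\lra\pi^G_*(Y)\lra\pi^G_*(Y\sm D)\lra0 .
\end{equation}

\subsection{The dominant block}
Let $K_1,K_2,\ldots$ represent the conjugacy classes of proper subgroups of $G$. Put $\epsilon_n=\prod_{i\leq n}(1-e([G/K_i]))$, the sequence being eventually constant if there are finitely many classes. We write $E$ for the resulting telescope.

By construction $\Phi^HE$ is contractible unless $H\in\cV$. Since geometric fixed points detect equivalences, a map of based $G$-complexes which is an equivalence on $H$-fixed points for all $H\in\cV$ becomes an equivalence on smashing with $E$.

\begin{lemma}\label{lem:reduce}
Let $Y$ be an $MU_G$-module.
\begin{enumerate}
\item If $\pi^G_*(Y\sm E)$ is good, and $\pi_*^K(Y)$ is good for all proper subgroups $K$, then $\pi^G_*(Y)$ is good.
\item If $x\in\pi^G_*(Y)$ maps to zero in $\pi^G_*(Y\sm E)$ and restricts to zero on all proper subgroups, then $x=0$.
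\end{enumerate}
\end{lemma}

\begin{proof}
The idempotent $\epsilon_{n-1}-\epsilon_n=\epsilon_{n-1}e([G/K_n])$ is a multiple of $[G/K_n]$. Its action therefore factors through restriction to $K_n$, and its image is a retract of $\pi_*^{K_n}(Y)$. Both statements now follow from \eqref{eq:telescope}.
\end{proof}

\subsection{Outline}
Write $\Gr_k(U)$ for the Grassmannian of $k$-dimensional subspaces of a representation $U$. A {\em Grassmann Thom space} is the Thom space $Z^\xi$ of a complex $G$-vector bundle $\xi$ over a finite product $Z$ of Grassmannians. We allow the empty product, so $S^0$ is an example. The class is preserved by restriction to subgroups. The statement suited to induction is the following.

\begin{thm}\label{thm:induction}
If $G$ has an abelian Sylow $p$-subgroup, then $MU^G_*(X\sm D)$ is good for every Grassmann Thom space $X$ and every telescope $D$.
\end{thm}

Subgroups of $G$ satisfy the descending chain condition, so we may assume the theorem for all proper subgroups. Lemma \ref{lem:reduce} then allows us to smash with $E$. The cells of Section \ref{sec:cells} reduce us to the case $X=S^0$. Inverting the Euler classes of the irreducible representations of dimension greater than $1$ takes us to the abelian group $G/[G,G]$. There we use the cells again, together with the following starting point.

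\begin{lemma}\label{lem:abelian}
If $A$ is abelian and $D$ is a telescope for $A$, then $MU^A_*(D)$ is good.
\end{lemma}

\begin{proof}
The module $MU^A_*$ is free on even generators by the theorem of L\"offler and Comeza\~na \cite[XXVIII.5.3]{Com}. The Burnside ring of $A$ has finite rank, so a decreasing sequence of idempotents is eventually constant. Hence $MU^A_*(D)$ is a summand of $MU^A_*$.
\end{proof}

\section{Cells for Grassmannians}\label{sec:cells}

The first lemma holds for any compact Lie group.

\begin{lemma}\label{lem:morse}
Let $U$ and $W$ be representations, let $Z'$ be a product of Grassmannians, and let $\xi$ be a complex $G$-vector bundle over $Z=\Gr_k(U\oplus W)\times Z'$. Then $Z^\xi$ has a finite filtration whose quotients are Thom spaces of complex $G$-vector bundles over the spaces
$$\Gr_{k-i}(U)\times\Gr_i(W)\times Z',\qquad 0\leq i\leq\dim W .$$
The filtration can be chosen to start with the restriction of $\xi$ to the subspace with $i=0$, or to start with its restriction to the subspace with $i=\dim W$.
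\end{lemma}

\begin{proof}
Write $\mathrm{pr}$ for orthogonal projection. The function $f(V)=\mathrm{trace}(\mathrm{pr}_W\mathrm{pr}_V)$ on $\Gr_k(U\oplus W)$ is $G$-invariant and Morse--Bott. Its critical points are the subspaces $V_1\oplus V_2$ with $V_1\subseteq U$ and $V_2\subseteq W$, and its value at such a point is $\dim V_2$. The negative and positive normal bundles are the complex bundles $\Hom(V_2,U/V_1)$ and $\Hom(V_1,W/V_2)$. Apply equivariant Morse theory \cite{Was} to $f$ or to $-f$.
\end{proof}

In particular, the cofibres of the two inclusions
\begin{equation}\label{eq:inclusions}
\Gr_k(U)_+\lra\Gr_k(U\oplus W)_+,\qquad \Gr_k(U)_+\lra\Gr_{k+\dim W}(U\oplus W)_+,
\end{equation}
given by $V\mapsto V$ and $V\mapsto V\oplus W$, have finite filtrations by Grassmann Thom spaces.

\begin{defn}
A {\em cell} is a $G$-spectrum $(G_+\sm_KS^V)\sm E$, where $N\subseteq K\subseteq G$ and $V$ is a complex representation of $K$. A $G$-spectrum is {\em cellular} if it has a finite filtration whose quotients are cells.
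\end{defn}

\begin{prop}\label{prop:cells}
If $X$ is a Grassmann Thom space then $X\sm E$ is cellular.
\end{prop}

\begin{proof}
Let $X=Z^\xi$ with $Z=\prod_j\Gr_{k_j}(U_j)$ and each $U_j\neq0$. If $U_j$ has $s_j$ irreducible summands, we argue by induction on $\sum_j(s_j-1)$. By Lemma \ref{lem:morse} it suffices to treat the case in which every $U_j$ is irreducible.

In that case Corollary \ref{cor:subspaces} shows that the fixed set $Z^N$ is a finite $G$-set, and that it contains $Z^H$ for every $H\in\cV$. Let $X'\subseteq X$ be the Thom space of the restriction of $\xi$ to $Z^N$. The inclusion is a homeomorphism on $H$-fixed points for $H\in\cV$, so $X'\sm E\simeq X\sm E$. Finally, $X'$ is the wedge of the spaces $G_+\sm_{G_z}S^{\xi_z}$ over the orbits of points $z\in Z^N$.
\end{proof}

\section{Passage to the abelianization}\label{sec:euler}

In this section we assume Theorem \ref{thm:induction} for the proper subgroups of $G$. We fix a telescope $D$ and put
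$$Y=MU_G\sm D\sm E .$$
Thus $\pi_*^K(Y)$ is good for every proper subgroup $K$.

\subsection{Euler classes}
For a representation $W$, the Thom isomorphism identifies the map induced by $S^0\lra S^W$ with multiplication by the Euler class $e(W)$.

\begin{prop}\label{prop:euler}
If $W$ is irreducible and $\dim W>1$, then $\pi^G_*(Y)\lra\pi^G_*(Y\sm S^W)$ is injective with good cokernel.
\end{prop}

\begin{proof}
By the cofibre sequence $S(W)_+\lra S^0\lra S^W$, it suffices to show that $\pi^G_*(Y\sm S(W)_+)$ is an odd shift of a good module and that it maps to zero in $\pi^G_*(Y)$.

By Corollary \ref{cor:subspaces}, $W$ has finitely many $N$-invariant lines. Let $S'\subseteq S(W)$ be the disjoint union of their unit circles. A unit vector fixed by a subgroup $H\in\cV$ spans an $H$-invariant line, so by the same corollary it lies in $S'$. Hence $Y\sm S'_+\simeq Y\sm S(W)_+$.

The space $S'$ is a disjoint union of $G$-spaces $G\times_{G_\ell}S(\ell)$, where $G_\ell\supseteq N$ is the stabilizer of the line $\ell$. Since $W$ is irreducible and $\dim W>1$, the subgroup $G_\ell$ is proper. We treat each piece separately, according to the character $\lambda:G_\ell\lra S^1$ of $\ell$.

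Suppose $\lambda$ has finite image, so that $G_e$ acts trivially on $\ell$. If some $H\in\cV$ fixed a point of $S(\ell)$, then $N$ would act trivially on $\ell$ by Lemma \ref{lem:central}. It would then act trivially on $W$, because $W^N$ is a subrepresentation. This is impossible, since $G/N$ is abelian and $\dim W>1$. As $\cV$ is closed under conjugation, the piece $G\times_{G_\ell}S(\ell)$ has no $H$-fixed points for any $H\in\cV$, and it contributes nothing.

Otherwise $\lambda$ is onto, and $S(\ell)=G_\ell/K$ with $K=\ker\lambda$. The group $K$ acts trivially on the tangent line of this circle. The Wirthm\"uller isomorphism therefore gives
$$\pi^G_*(Y\sm(G\times_{G_\ell}S(\ell))_+)\cong\pi_*^{G_\ell}(Y\sm S(\ell)_+)\cong\pi^K_{*-1}(Y),$$
which is an odd shift of a good module. The map from this group to $\pi^G_*(Y)$ factors through $\pi^G_*(Y\sm (G/G_\ell)_+)\cong\pi_*^{G_\ell}(Y)$. The last group is concentrated in even degrees because $G_\ell$ is proper, so the map is zero.
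\end{proof}

\subsection{Geometric fixed points}
We recall the fixed point calculation for $MU_G$, which goes back to \cite{tD70}. It is valid integrally, for any compact Lie group $G$ and any normal subgroup $L$.

Let $\cU$ be a complete complex universe and write $|V|$ for complex dimension. Then
$$MU_G=\hocolim_V\ \Sigma^{-V}\Th\big(\Gr_{|V|}(V\oplus\cU)\big),$$
where $\Th$ denotes the Thom space of the tautological bundle. Write $V=V^L\oplus V_L$. An $L$-invariant subspace of $V\oplus\cU$ is the sum of a subspace of $V^L\oplus\cU^L$, of dimension $|V^L|+j$ say, and an $L$-invariant subspace of $V_L\oplus\cU_L$. The $L$-fixed part of the tautological fibre is the first of these, and the structure maps preserve $j$. Passing to the colimit gives an $MU_*$-linear equivalence of $G/L$-spectra
\begin{equation}\label{eq:fixed}
\Phi^LMU_G\simeq\bigvee_{j\in\Z}\Sigma^{2j}MU_{G/L}\sm(B_j^L)_+,\qquad B_j=\colim_{V,V'}\Gr_{|V|-j}(V\oplus V').
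\end{equation}
Here $V$ and $V'$ run through representations without non-zero $L$-fixed vectors. Enlarging $V'$ gives the first inclusion of \eqref{eq:inclusions}, and enlarging $V$ gives the second. The inflation map $MU_{G/L}\lra\Phi^LMU_G$ corresponds to the point $V\subseteq V\oplus V'$ of $B_0^L$.

We now return to our standing assumptions. Take $L$ to be the closed commutator subgroup of $G$, and put $A=G/L$. By Lemma \ref{lem:central} we have $L\subseteq N$.

\begin{prop}\label{prop:fixed}
The module $\pi^A_*(\Phi^LY)$ is good.
\end{prop}

\begin{proof}
For a $G$-spectrum $X$ put $h_*(X)=MU^A_*(\Phi^L(X\sm D))$. This is a homology theory. By \eqref{eq:fixed} it suffices to show that $h_*((B_j)_+\sm E)$ is good for each $j$.

For a cell $(G_+\sm_KS^V)\sm E$ we have $L\subseteq K$, and $K$ has finite index in $G$. The Wirthm\"uller and Thom isomorphisms give
$$h_*((G_+\sm_KS^V)\sm E)\cong MU^{K/L}_{*-2|V^L|}(\Phi^L(D\sm E)).$$
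This is good by Lemma \ref{lem:abelian}. Long exact sequences of groups concentrated in even degrees are short exact, so $h_*$ of any cellular spectrum is good.

The space $B_j$ is the union of a sequence of inclusions of the form \eqref{eq:inclusions}, starting from a point or the empty set. By Lemma \ref{lem:morse} and Proposition \ref{prop:cells}, the cofibre of each inclusion becomes cellular on smashing with $E$. Thus $h_*((B_j)_+\sm E)$ is the union of a sequence of submodules with good successive quotients.
\end{proof}

\begin{cor}\label{cor:top}
The module $\pi^G_*(Y)$ is good.
\end{cor}

\begin{proof}
If $G$ is abelian this is Lemma \ref{lem:abelian}. Otherwise let $W_1,W_2,\ldots$ be a list of the irreducible representations of dimension greater than $1$, in which each occurs infinitely often. Put $V_n=W_1\oplus\cdots\oplus W_n$.

The $W_i$ are exactly the irreducible representations with $W_i^L=0$. If $H$ does not contain $L$, then $L$ acts non-trivially on $L^2(G/H)$, so $W_i^H\neq0$ for some $i$. The $H$-fixed points of $\colim_nS^{V_n}$ are therefore $S^0$ if $H\supseteq L$, and contractible otherwise. It follows that
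$$\colim_n\pi^G_*(Y\sm S^{V_n})\cong\pi_*^A(\Phi^LY).$$

By the Thom isomorphism and Proposition \ref{prop:euler}, each map in this direct system is injective with good cokernel. Hence $\pi^G_*(Y)$ embeds in $\pi_*^A(\Phi^LY)$ with good cokernel. The embedding splits because the cokernel is projective, and Proposition \ref{prop:fixed} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:induction}]
Assume the theorem for all proper subgroups of $G$. By Lemma \ref{lem:reduce}(1) it suffices to show that $MU^G_*(X\sm D\sm E)$ is good. By Proposition \ref{prop:cells} it suffices to do this with $X\sm E$ replaced by a cell $(G_+\sm_KS^V)\sm E$. The group in question is then an even shift of $MU^K_*(D\sm E)$. This is good by induction if $K\neq G$, and by Corollary \ref{cor:top} if $K=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
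(1) Take $D=S^0$ in Theorem \ref{thm:induction}. This deals with a point and with products of Grassmannians. The space $B_GU(n)=\Gr_n(\cU)$ is a union of inclusions of the first type in \eqref{eq:inclusions}. Their cofibres are filtered by Grassmann Thom spaces, so $MU^G_*(B_GU(n)_+)$ is good as well.

(2) Suppose that all geometric fixed points of $x\in MU^G_*$ vanish. By induction on the group, $x$ restricts to zero on every proper subgroup. Put $Y=MU_G\sm E$. By Lemma \ref{lem:reduce}(2) it suffices to show that the image $\bar x$ of $x$ in $\pi^G_*(Y)$ is zero.

Let $I\subseteq\pi^G_*(Y)$ be the $MU^G_*$-submodule of elements restricting to zero on all proper subgroups, so that $\bar x\in I$. Since $\Phi^Gx=0$, the element $x$ is killed by a product of Euler classes of non-trivial irreducible representations. It is therefore enough to show that each such class $e(W)$ acts injectively on $I$.

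If $\dim W>1$ this follows from Proposition \ref{prop:euler}. Suppose then that $W$ is a character with kernel $K\neq G$, and that $y\in I$ is killed by $e(W)$. Then $y$ comes from $\pi^G_*(Y\sm S(W)_+)$, and we may assume that it has even degree, since $\pi^G_*(Y)$ is good.

If the character is onto, this group is $\pi^K_{*-1}(Y)$, which is zero in even degrees. Hence $y=0$.

If the character has finite image, then $S(W)$ has one $0$-cell and one $1$-cell, both of orbit type $G/K$. As $\pi^K_*(Y)$ is even, $y=\tr_K^G(z)$ for some $z$. Since $K$ is normal of finite index, $\res^G_K[G/K]=|G:K|$, and so
$$|G:K|\,y=[G/K]\,y=\tr^G_K\res^G_K(y)=0 .$$
Good modules are torsion free, so again $y=0$.
\end{proof}

\section{Unitary groups}\label{sec:unitary}

In this section nothing is localized and there is no hypothesis on Sylow subgroups. The idea is to place a given finite group inside the Weyl group of a semisimple subgroup.

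\begin{lemma}\label{lem:transfer}
Suppose $L\subseteq K\subseteq G$, that $L$ is normal in $K$, and that $(G/K)^L$ is a single point. Then $MU_*^{K/L}$ is a direct summand of $MU^G_*$.
\end{lemma}

\begin{proof}
Let $x\in MU^K_d$. Its transfer to $G$ is the composite
$$S^d\lra G/K_+\sm S^d\lra MU_G ,$$
in which the first map is the Becker--Gottlieb transfer of $G/K$ and the second is adjoint to $x$. Restrict to $K$ and apply $\Phi^L$. This functor is symmetric monoidal, so the first map becomes the transfer of the one-point space $(G/K)^L$, which is the identity. The second becomes $\Phi^Lx$. Thus
$$\Phi^L\res^G_K\tr^G_K(x)=\Phi^L(x)\quad\text{in }\pi_*^{K/L}(\Phi^LMU_K).$$

In the description \eqref{eq:fixed} of $\Phi^LMU_K$, project onto the summand $j=0$ and collapse $B_0^L$ to a point. This gives a retraction $\rho$ of the inflation map $MU_{K/L}\lra\Phi^LMU_K$. Hence $\rho\,\Phi^L\res^G_K$ is left inverse to $\tr_K^G\inf_{K/L}^K$. All these maps are $MU_*$-linear.
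\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Embed $\Gamma$ in $\Sigma_m$, and let it act on $L=SO(3)^m$ by permuting the factors. Let $V_i$ be the irreducible representation of $SO(3)$ of dimension $2i+1$, and let $U$ be the representation of $L\rtimes\Gamma$ induced from $V_1\otimes\cdots\otimes V_m$. It is faithful, so we may view $L\rtimes\Gamma$ as a subgroup of $G=U(n)$, where $n=\dim U$.

The $m!$ rearrangements of $V_1\otimes\cdots\otimes V_m$ are pairwise non-isomorphic irreducible representations of $L$. The restriction of $U$ to $L$ is the sum of those indexed by $\Gamma$. The centralizer of $L$ in $G$ is therefore a torus $C$, and $L\cap C=1$.

The outer automorphism group of $L$ is $\Sigma_m$, and an outer automorphism preserves the isomorphism class of $U|_L$ only if it lies in $\Gamma$. Hence
$$K:=N_G(L)=(L\times C)\rtimes\Gamma .$$
A conjugate of $L$ contained in $K$ is connected and semisimple, so it lies in $[K_e,K_e]=L$ and is equal to $L$. Thus $(G/K)^L$ is a point.

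By Lemma \ref{lem:transfer}, $MU_*^{C\rtimes\Gamma}$ is a summand of $MU_*^{U(n)}$. Since $\Gamma$ is a retract of $C\rtimes\Gamma$, inflation and restriction show that $MU^\Gamma_*$ is a summand too.

Finally, Schwede \cite{Sch} proves that for any global functor the restriction from $U(n+1)$ to $U(n)$ is naturally split surjective. Applied to $G\mapsto MU^G_*$, this gives the conclusion for all larger $n$. A summand of a free module on even generators is flat and even, so the last statement follows from \cite{Kriz}.
\end{proof}

\section{Towards the general case}\label{sec:general}

We end with the restrictions that remain.

\begin{description}
\item[non-abelian Sylow subgroups]
The hypothesis is used in Lemma \ref{lem:central} and Proposition \ref{prop:multfree}. Without it, the fixed sets $\Gr_k(W)^N$ may contain projective spaces on which a $p$-group acts without fixed points, and the cells of Section \ref{sec:cells} are not available. Theorem \ref{thm:unitary} shows that some hypothesis is needed, but we do not claim that ours is the weakest possible. In particular we do not settle the conjecture at $p=2$ for $O(2)$, $SO(3)$ or $U(2)$.

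\item[integral freeness]
When all Sylow subgroups are abelian, we prove that $MU^G_*$ is even, flat, and free at each prime. We have not shown that it has a basis over $MU_*$ itself.

\item[geometric bordism]
We have treated only the homotopical theory. Proposition \ref{prop:cells} makes no reference to $MU_G$, but Section \ref{sec:euler} uses Thom isomorphisms, which geometric bordism does not have.
\end{description}

\end{document}
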